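\documentclass[aps,prd,nofootinbib,amsmath,amssymb,notitlepage,10pt]{revtex4-1}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bmat}{\mathbf{m}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Tachyonic instability of cosmological solutions in extended quasidilaton massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the self-accelerating branch of extended quasidilaton massive gravity is linearly unstable in an early matter or radiation era, for every choice of parameters that passes the known no-ghost conditions. We reduce the scalar perturbations exactly to four first-order equations coupled to any number of fluids and scalar fields, and derive the growth rate with an error bound on the time-dependent background. The mode previously known only to have zero sound speed is a tachyon. For graviton mass $m_g$, its growth rate is of order $H^2/m_g$ at the horizon and generically rises to order $H^3/m_g^2$ on small scales. No part of the parameter window previously allowed for the $\Lambda$CDM expansion history survives. In vacuum we find the short-wavelength exponents of the same mode, which give a new stability condition for the de Sitter solution.
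\end{abstract}

\maketitle

\section{Introduction}

The massive gravity of de Rham, Gabadadze and Tolley~\cite{dRGT} has no expanding flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) solution with a homogeneous and isotropic fiducial metric~\cite{MassCosm}. A scalar field that rescales the fiducial metric, the quasidilaton, supplies self-accelerating solutions of this kind~\cite{QD}, but their scalar perturbations contain a ghost~\cite{QDg1,QDg2}. De Felice and Mukohyama~\cite{DFM} added a derivative coupling $\alpha_\sigma$ and found a range of it in which the vacuum kinetic matrix is positive. The two scalar modes then have sound speeds one and zero.

Motohashi and Hu~\cite{MH} included a canonical matter field. They obtained time-dependent necessary conditions on $\alpha_\sigma$, which exclude kinetic energy domination but leave an open window for the $\Lambda$CDM expansion history. G\"umr\"uk\c{c}\"uo\u{g}lu, Koyama and Mukohyama~\cite{GKM} gave the most complete analysis of this branch so far. For a $k$-essence field they showed that the same conditions make the gravitational kinetic terms positive at every wavenumber, and that the sound speeds are one, zero and that of the matter. They interpreted a remaining infrared ghost of the matter field as a Jeans-type instability.

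Backgrounds away from this branch were considered in Refs.~\cite{Kah,Heis}. They generically propagate a Boulware-Deser mode~\cite{Kluson,MukBD,Anselmi,GT}, and numerical evidence indicates that the branch can be reached only from tuned initial data~\cite{Anselmi}. On the branch itself the extra mode is absent from the linear theory, so these results leave the window of Refs.~\cite{MH,GKM} intact. The theory without a quasidilaton kinetic term~\cite{GKM2,Growth,KS} has different branches and is not considered here.

In this paper we close the window. A positive kinetic matrix does not by itself imply stability; see Ref.~\cite{Gyro} for a general discussion of kinetically mixed systems. Nor does a vanishing sound speed determine the sign of the squared frequency. We compute this squared frequency and find that at early times it is negative and much larger in magnitude than $H^2$. The instability occurs on the exact self-accelerating background, where the fiducial metrics are Lorentzian, and it involves neither the Boulware-Deser mode nor the clustering of matter.

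Sections~\ref{sec-model} and \ref{sec-back} set up the model and its background. In \S\ref{sec-pert} we give the exact perturbation equations and apply them to vacuum, to general matter and to $\Lambda$CDM. Section~\ref{sec-con} discusses the scope of the result. The quadratic action is derived in Appendix~\ref{app-action}, and the growth estimate for time-dependent coefficients is proved in Appendix~\ref{app-cone}.

We set the speed of light and the reduced Planck mass to one and use the signature $(-+++)$.

\section{Extended quasidilaton massive gravity with matter}
\label{sec-model}

The action is~\cite{DFM}
\be \label{action}
S=\int d^4x\sqrt{-g}\left\{\frac R2-\frac\omega2(\partial\sigma)^2
+m_g^2\left[e_2(\mathcal K)+\alpha_3e_3(\mathcal K)+\alpha_4e_4(\mathcal K)\right]\right\}+S_m ,
\ee
where $e_n$ is the $n$th elementary symmetric polynomial of the eigenvalues, and
\be
\mathcal K=1-e^{\sigma}\sqrt{g^{-1}\tilde f},\qquad
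\tilde f_{\mu\nu}=\eta_{ab}\partial_\mu\phi^a\partial_\nu\phi^b
-\frac{\alpha_\sigma}{m_g^2}e^{-2\sigma}\partial_\mu\sigma\partial_\nu\sigma .
\ee
The $\phi^a$ are the St\"uckelberg fields.

Matter couples minimally to $g_{\mu\nu}$. We allow any finite collection of barotropic perfect fluids, with $\rho_I+p_I\ge0$ and sound speeds $0\le c_I^2\le1$, and of canonical scalar fields $\xi$ with potentials $V(\xi)$. This includes dust, radiation and their mixture.

\section{Background}
\label{sec-back}

Take $ds^2=-dt^2+a^2d\vec x^{\,2}$, $\phi^0=\bar\phi^0(t)$, $\phi^i=x^i$ and $\sigma=\bar\sigma(t)$, and define
\be
H=\frac{\dot a}{a},\qquad X=\frac{e^{\bar\sigma}}{a},\qquad r=a\sqrt{-\tilde f_{00}},\qquad
w=-1-\frac{2\dot H}{3H^2}.
\ee
Thus $w$ is the equation of state of the total expansion. On the self-accelerating branch $X$ is a constant root of
\be \label{J}
J\equiv3+3(1-X)\alpha_3+(1-X)^2\alpha_4=0 .
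\ee
We abbreviate
\be \label{mubeta}
u=(X-1)\alpha_3,\qquad \mu^2=m_g^2X^2(u-2),\qquad
\beta=\frac{X(2u-3)}{(X-1)(u-2)},\qquad \Lambda_X=m_g^2(X-1)^2(u-3).
\ee
The background equations are~\cite{MH,GKM}
\be \label{bg}
\frac{6-\omega}{2}H^2=\Lambda_X+\rho,\qquad
-\frac{6-\omega}{3}\dot H=\rho+p,\qquad
\mu^2(r-1)=\frac{\omega}{2}(1-w)H^2 .
\ee
Self-acceleration makes $\mu$ of order $H_0$, so $r\sim H^2/\mu^2$ is large in the past. This is the large parameter of our analysis.

The perturbations depend on the combinations
\be \label{defs}
A=\frac{\alpha_\sigma H^2}{m_g^2X^2},\qquad
c=\frac{a\dot{\bar\phi}^0}{r}=\sqrt{1-\frac{A}{r^2}},\qquad
\nu=\frac{A(r-1)}{r^2-A},\qquad
\Gamma=4H+\frac{\dot c}{c},
\ee
and on the squared mass of the tensor modes~\cite{DFM,GKM}, which in this notation is
\be \label{M}
M^2=\mu^2\left[1+(\beta-1)(r-1)\right].
\ee
The no-ghost conditions of Refs.~\cite{DFM,MH,GKM} read
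\be \label{window}
0<\omega<6,\qquad 1<A<r^2 .
\ee
For $w<1$ they imply $\mu^2>0$. We shall assume only
\be \label{assume}
0<\omega<6,\qquad \mu^2>0,\qquad A\ne0,\qquad A<r^2 .
\ee
If $m_g^2>0$, as in Ref.~\cite{MH}, then $u>2$ and
\be \label{betabound}
|\beta-1|=\frac{1}{|X-1|}\left(X+1+\frac{X}{u-2}\right)>1 .
\ee
The special value $\beta=1$ can occur for $m_g^2<0$, and we include it.

\section{Scalar perturbations}
\label{sec-pert}

The equations are short in the spatially flat gauge,
\begin{align}
ds^2&=-(1+\Phi)^2dt^2+a^2\delta_{ij}\left(dx^i+a^{-2}\partial_iB\,dt\right)\left(dx^j+a^{-2}\partial_jB\,dt\right),\nonumber\\
\sigma&=\bar\sigma+\zeta,\qquad \phi^0=\bar\phi^0+\theta/a,\qquad \phi^i=x^i+\partial_i\pi .
\label{gauge}
\end{align}
For comoving wavenumber $k\ne0$ no gauge freedom remains. We write $q=k/a$ and replace $\pi$ and $\theta$ by
\be \label{Dy}
\Delta=3\zeta-k^2\pi,\qquad y=c\,\theta-c^2r\zeta/H .
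\ee
Appendix~\ref{app-action} introduces a variable $\chi$ conjugate to $\Delta$ and shows that the gravitational part of the quadratic Lagrangian is, without approximation,
\begin{align}
\frac{\mathcal L}{a^3}={}&\frac\omega2\left(v^2-q^2\zeta^2\right)-3H^2\Phi^2
+q^2B\left(2H\Phi-\omega H\zeta+\mu^2W\right)
-\mu^2\left[\chi\dot\Delta+3W\dot\zeta+\Delta(\Gamma y+\Phi)\right]\nonumber\\
&+(2M^2-3\mu^2)\zeta\Delta-\left[3M^2+\frac92\mu^2(r-1)\right]\zeta^2
+\mu^2q^2\left[\chi\left(y+\frac{r\zeta}{H}\right)-\frac{r+1}{2}\chi^2-\frac\nu2y^2\right],
\label{L}
\end{align}
where
\be \label{vW}
v=\dot\zeta-H\Phi,\qquad W=y-\chi+r\zeta/H .
\ee
Matter contributes $-a^3\delta\rho$ to the variation with respect to $\Phi$ and $a^3q^2j$ to that with respect to $B$, where $\delta T^0{}_i=\partial_ij$.

Varying $B$, $\Phi$ and $y$ gives the constraints
\begin{align}
2H\Phi&=\omega H\zeta-\mu^2W-j,\label{c1}\\
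2Hq^2B&=\omega Hv+6H^2\Phi+\mu^2\Delta+\delta\rho,\label{c2}\\
\nu q^2y&=q^2\chi-\Gamma\Delta-Z,\qquad
Z\equiv3\dot\zeta-q^2B=\frac{6-\omega}{2}v-\frac{\mu^2\Delta+\delta\rho}{2H}.\label{c3}
\end{align}
Define the momentum $P=\omega v-3\mu^2W$. This definition and the variations of $\zeta$, $\chi$ and $\Delta$ give
\begin{align}
\dot\zeta&=(P+3\mu^2W)/\omega+H\Phi,\label{e1}\\
\dot P+3HP&=-\omega q^2\zeta+\frac{\mu^2r}{H}\left(q^2\chi-Z\right)+(2M^2-3\mu^2)\Delta
-\omega Hq^2B-\left[6M^2+9\mu^2(r-1)\right]\zeta,\label{e2}\\
\dot\Delta&=Z+q^2\left[y+r\zeta/H-(r+1)\chi\right],\label{e3}\\
\dot\chi+3H\chi&=\Gamma y+\Phi-\left(2M^2/\mu^2-3\right)\zeta.\label{e4}
\end{align}
When $v$ is expressed through $P$, the total coefficient of $y$ in \eqref{c3} is
\be \label{ycoef}
\nu q^2+\frac{3(6-\omega)}{2\omega}\mu^2 ,
\ee
which is positive for $A>0$ and $w<1$. The constraints then determine $y$, $\Phi$ and $B$, and leave $(\zeta,P,\Delta,\chi)$ as free initial data. These are the two gravitational scalar modes.

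The system is closed by the usual matter equations. For a fluid they are
\be \label{fluid}
\dot{\delta\rho}_I+3H(1+c_I^2)\delta\rho_I=q^2j_I-(\rho_I+p_I)q^2B,\qquad
\frac{dj_I}{dt}+3Hj_I=-c_I^2\delta\rho_I-(\rho_I+p_I)\Phi .
\ee
A scalar field has $\delta\rho_\xi=\dot{\bar\xi}v_\xi+V_{,\xi}\delta\xi$ and $j_\xi=-\dot{\bar\xi}\delta\xi$, with
\be \label{scalar}
\dot{\delta\xi}=v_\xi+\dot{\bar\xi}\Phi,\qquad
\dot v_\xi+3Hv_\xi=-(q^2+V_{,\xi\xi})\delta\xi-V_{,\xi}\Phi-\dot{\bar\xi}q^2B .
\ee

\subsection{Vacuum case}
\label{ssec-vac}

We begin with de Sitter space, where the mode with zero sound speed can be solved for any $r$. Take $0<A<r^2$ and measure time in units of $H^{-1}$. Then $\Gamma=4$, $\omega=\mu^2(r-1)$ and $\dot q=-q$. Define
\be
Q=q^2\chi,\qquad h_1=4-\frac{\mu^2}{2},\qquad h_2=\frac{2M^2}{\mu^2}-3+\frac{\mu^2}{2},\qquad
\psi=q^2\zeta-\frac{h_2\Delta+rQ}{r-1}.
\ee
We let $q\to\infty$ and measure errors relative to the norm of $(\Delta,Q,\psi,qP/\omega)$. The constraints give
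\be
q^2B=\frac{\mu^2\Delta}{2}+O(q^{-1}),\quad Z=-\frac{\mu^2\Delta}{2}+O(q^{-1}),\quad
q^2y=\frac{Q-h_1\Delta}{\nu}+O(q^{-1}),\quad
q^2\Phi=\frac{\mu^2}{2}\left(Q-q^2y-q^2\zeta\right).
\ee
Equations \eqref{e1}--\eqref{e4} become
\begin{align}
\dot\psi&=q\,(qP/\omega)+O(1),& \frac{d}{dt}(qP/\omega)&=-q\psi+O(1),\label{fast}\\
\dot\Delta&=b_0\Delta+b_1Q+r\psi+O(q^{-1}),& \dot Q&=-b_2\Delta-(b_0+5)Q-h_2\psi+O(q^{-1}),\label{slow}
\end{align}
with
\be
b_0=\frac{rh_2}{r-1}-\frac{h_1}{\nu}-\frac{\mu^2}{2},\qquad
b_1=\frac{r^2}{A(r-1)},\qquad
b_2=\frac{h_1^2}{\nu}+\frac{h_2^2}{r-1}.
\ee

The terms of order $q$ in \eqref{fast} describe the luminal mode. They generate a rotation, so on any fixed time interval the norm is bounded uniformly in $q$. Since $\psi=-\dot P/\omega+O(q^{-1})$ and $P=O(q^{-1})$, the combinations $\Delta+rP/\omega$ and $Q-h_2P/\omega$ obey \eqref{slow} without the $\psi$ terms. Hence $(\Delta,Q)$ converges to a solution of a system with constant coefficients. Its modes scale as $a^{n_\pm}$, where
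\be \label{npm}
n_\pm=-\frac52\pm\sqrt{\left(b_0+\frac52\right)^2-b_1b_2}.
\ee
The mode with zero sound speed therefore has no growing solution in the short-wavelength limit if and only if
\be \label{vaccond}
b_0(b_0+5)\le b_1b_2 .
\ee
If this fails, modes that start far enough inside the horizon are amplified by an arbitrarily large factor.

Condition \eqref{vaccond} does not follow from \eqref{window}. Consider the example of Ref.~\cite{MH},
\be \label{example}
\alpha_3=4,\qquad \alpha_4=9,\qquad X=2,\qquad \omega=4 .
\ee
In vacuum it has $H=m_g$, $\mu^2=8H^2$, $\beta=5$, $r=3/2$ and $M^2=24H^2$, so that $b_0=17$, $b_1=18/\alpha_\sigma$ and $b_2=98$. The no-ghost window is $4<\alpha_\sigma<9$, whereas \eqref{vaccond} requires $\alpha_\sigma\le882/187\simeq4.72$.

\subsection{Matter with $-1<w<1$}
\label{ssec-matter}

We now consider an epoch of large $r$. We assume that throughout it
\be \label{epoch}
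|w|\le w_0<1,\qquad \dot w=O(H),\qquad \frac{dc_I^2}{dt}=O(H),\qquad V_{,\xi},\ V_{,\xi\xi}=O(H^2).
\ee
These conditions hold during radiation domination, matter domination and the transition between them. Define
\be \label{rates}
\gamma=\frac{\mu}{H}\sqrt{\frac r\omega},\qquad
\Omega=\frac{2\gamma HM^2}{\mu^2},\qquad
\lambda_0^2=\frac{16H^2r}{\nu},\qquad
\lambda_\infty^2=\Omega^2+(1-\gamma^2)\lambda_0^2 .
\ee
By \eqref{bg}, $\gamma^2=\frac{1-w}{2}\frac{r}{r-1}$, which stays away from both zero and one for large $r$.

We follow a mode while it lies in the band
\be \label{band}
q_{\min}\le q\le C_0\left(|\lambda_0|+|\Omega|\right),\qquad
q_{\min}=\begin{cases}C_*\mu & \text{if } A>0,\\ H & \text{if } A<0\text{ and }\beta\ne1 .\end{cases}
\ee
Here $C_0$ is any fixed number and $C_*\ge1$ will be chosen below. The first case contains the whole no-ghost window. The constants implied by $O$, $\lesssim$ and $\asymp$ (bounded both ways) depend only on the dimensionless model parameters, the number of matter components, $C_0$ and the bounds in \eqref{epoch}. They do not depend on $r$, $q$, $C_*$ or the length of the epoch.

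\emph{Variables.} Let
\be
\Theta^2=|\lambda_0^2|+q|\Omega|,\qquad q_+=q+H,\qquad E=q_+/q ,
\ee
and collect the perturbations in the vector
\be \label{Y}
\bY=(Y_1,Y_2,Y_3,Y_4,\bmat)=
\left(\Theta\sqrt\omega\,\zeta,\ \frac{P}{\sqrt\omega},\ \frac{\Theta\mu}{q\sqrt r}\Delta,\ -\mu q\sqrt r\,\chi,\ \bmat\right).
\ee
The matter part $\bmat$ consists of $(\delta\rho_I,q_+j_I)/H$ for each fluid and $(q_+\delta\xi,v_\xi)$ for each scalar field. All the rescaling factors have logarithmic time derivatives of order $H$.

\emph{Size of the coefficients.} At the instant considered, choose units with $H=1$ and normalize $\|\bY\|=1$. Equations \eqref{bg}--\eqref{M} give
\be
\mu^2\asymp r^{-1},\quad |A|\asymp r,\quad |\nu|\asymp1,\quad M^2=O(1),\quad \Gamma=4+O(r^{-1}),\quad
|\lambda_0^2|\asymp r,\quad |\Omega|\lesssim r ,
\ee
with $|\Omega|\asymp r$ if $\beta\ne1$. The upper limit in \eqref{band} implies $q^2\le C_0(q\Theta+\Theta^2)$, and hence $q\lesssim\Theta$. If $q\ge1$, then $E\le2$ and $\Theta^2\lesssim qr\lesssim\Theta r$. If $q<1$, then $\Theta\asymp\sqrt r$ and $E\lesssim\sqrt r/C_*$. In both cases
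\be \label{ineq}
q_+\lesssim\Theta,\qquad \Theta E\lesssim r,\qquad \frac E\Theta\lesssim\frac1{q_+},\qquad
\frac E\Theta\lesssim\frac1{\sqrt r}+\frac1{C_*}.
\ee

\emph{Constraints.} The normalization of $\bY$ means that
\be
|\zeta|\lesssim\frac1\Theta,\qquad |P|\lesssim1,\qquad |\Delta|\lesssim\frac{qr}{\Theta},\qquad
|\chi|\lesssim\frac1q,\qquad |\delta\rho|\lesssim1,\qquad |j|\lesssim\frac1{q_+}.
\ee
In particular $\mu^2\Delta=O(1)$, while $\mu^2\chi$ and $\mu^2r\zeta$ are $O(1/\Theta)$. Equation \eqref{c3} states that $y$ times the coefficient \eqref{ycoef} equals $q^2\chi-\Gamma\Delta+O(1)$. In both cases of \eqref{band} that coefficient has magnitude $\gtrsim q^2$. Therefore
\be
|y|\lesssim\frac1q\left(E+\frac r\Theta\right)\lesssim\frac{r}{q\Theta},\qquad
\mu^2|W|\lesssim\frac E\Theta .
\ee
Substituting back into \eqref{c1}--\eqref{c3}, we obtain
\be \label{aux}
q_+\Phi,\ v,\ q^2B,\ Z=O(1),\qquad \Gamma qy=-\frac{16\Delta}{\nu q}+O(E).
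\ee

\emph{Evolution.} With these bounds \eqref{e1}--\eqref{e4} read
\begin{align}
\dot\zeta&=\frac P\omega-\frac j2+O(E/\Theta),&
\dot P&=-\omega q^2\zeta+\mu^2rq^2\chi+2M^2\Delta+O(1),\nonumber\\
\dot\Delta&=q^2r(\zeta-\chi)+O(qr/\Theta),&
\dot\chi&=-\frac{16\Delta}{\nu q^2}-\frac{2M^2}{\mu^2}\zeta+O(E/q).
\end{align}
By \eqref{aux}, the metric sources in the equation for $\bmat$ are $O(1)$. Restoring $H$, we have up to errors $O(HE\|\bY\|)$
\be \label{sys}
\frac{d}{dt}\begin{pmatrix}Y_1\\Y_2\\Y_3\\Y_4\end{pmatrix}=
\begin{pmatrix}
0&\Theta&0&0\\
-q^2/\Theta&0&q\Omega/\Theta&-\gamma q\\
\gamma q&0&0&\Theta\\
q\Omega/\Theta&0&\lambda_0^2/\Theta&0
\end{pmatrix}
\begin{pmatrix}Y_1\\Y_2\\Y_3\\Y_4\end{pmatrix}
-\frac{\Theta\sqrt\omega}{2}\begin{pmatrix}j\\0\\0\\0\end{pmatrix},\qquad
\dot\bmat=q\,\mathcal S\,\bmat .
\ee
The matrix $\mathcal S$ has one block $\left(\begin{smallmatrix}0&1\\-c_I^2&0\end{smallmatrix}\right)$ for each matter component, with $c_I=1$ for a scalar field. Thus
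\be \label{form}
\dot\bY=\left[\Theta\cA+O(HE)\right]\bY,\qquad \cA=O(1),\qquad \dot\cA=O(H),
\ee
and $\cA$ is block triangular.

\emph{Spectrum.} The matter eigenvalues of $\Theta\cA$ are $\pm ic_Iq$. For an eigenvalue $\lambda$ of the gravitational block, the last two rows of \eqref{sys} give
\be
(\lambda^2-\lambda_0^2)Y_3=q(\Omega+\gamma\lambda)Y_1,\qquad
(\lambda^2-\lambda_0^2)\Theta Y_4=q(\Omega\lambda+\gamma\lambda_0^2)Y_1 ,
\ee
and the first two give $(\lambda^2+q^2)Y_1=q\Omega Y_3-\gamma q\Theta Y_4$. The characteristic equation is therefore
\be \label{disp}
\lambda^2\left(\lambda^2-\lambda_0^2\right)+q^2\left(\lambda^2-\lambda_\infty^2\right)=0 .
\ee
For large $r$ we have $\lambda_\infty^2\gtrsim\Omega^2+|\lambda_0^2|$. If $A>0$, this is because both terms of $\lambda_\infty^2$ are positive and $1-\gamma^2\gtrsim1$. If $A<0$ and $\beta\ne1$, it is because $\Omega^2\gg|\lambda_0^2|$. The two roots for $\lambda^2$ then have a negative product, $-q^2\lambda_\infty^2$. One pair of eigenvalues is imaginary, and the other is $\pm\lambda_+$, with
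\be \label{lplus}
\lambda_+^2=\frac12\left[\lambda_0^2-q^2+\sqrt{(\lambda_0^2-q^2)^2+4q^2\lambda_\infty^2}\right]>0 .
\ee

We also need $\lambda_+\gtrsim\Theta$. Suppose first that $A>0$ and $q|\Omega|\le\lambda_0^2$. By \eqref{disp}, $\lambda_+^2$ lies between $\lambda_0^2$ and $\lambda_\infty^2$, so $\lambda_+^2\gtrsim\lambda_0^2\ge\Theta^2/2$. In every other case $q|\Omega|\gtrsim\Theta^2$. The product of the roots then has magnitude $\gtrsim\Theta^4$, while each root is $O(\Theta^2)$ because $\cA$ is bounded. The bound follows again.

The matrix $\cA$ thus has one simple positive eigenvalue, bounded away from zero, and no other eigenvalue with positive real part. By \eqref{ineq}, the relative error $HE/\Theta$ is as small as we wish when $r$ and $C_*$ are large. These are the hypotheses of Appendix~\ref{app-cone}, which yields our main result.

\medskip
\noindent\textbf{Theorem.} \emph{Assume \eqref{assume} and \eqref{epoch}. There are constants $r_*$ and $C_*$ with the following property. If $r\ge r_*$ and \eqref{band} hold for $t_1\le t\le t_2$, then for a nonempty open cone of initial data the solution of the exact equations \eqref{c1}--\eqref{scalar} satisfies}
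\be \label{main}
\ln\frac{\|\bY(t_2)\|}{\|\bY(t_1)\|}=\int_{t_1}^{t_2}\left[\lambda_++O\!\left(H+\frac{H^2}{q}\right)\right]dt+O(1).
\ee
\emph{The integrand is at least $\lambda_+/2$, and $\lambda_+\gtrsim\sqrt r\,H$.}
\medskip

For $A>0$ and $\beta\ne1$ the rate has three regimes at large $r$:
\be \label{regimes}
\lambda_+\simeq\begin{cases}
\lambda_0\simeq4rH/\sqrt A, & \mu\ll q\ll H,\\[2pt]
\sqrt{q|\Omega|}, & H\ll q\ll|\Omega|,\\[2pt]
|\Omega|\simeq|\beta-1|\sqrt{2(1-w)}\;rH, & q\gg|\Omega| .
\end{cases}
\ee
The first is of order $H^2/m_g$ and the last is of order $H^3/m_g^2$. The last two do not depend on $\alpha_\sigma$.

The amplification over one $e$-fold of expansion exceeds every power of $r$, so it is not produced by the rescalings in \eqref{Y}. It also appears in the metric to which matter couples. In the middle regime of \eqref{regimes}, the growing eigenvector tends to $(1,1,\pm1,\pm1,\mathbf 0)$, with the sign of $\Omega$. In a narrow cone around it, \eqref{c2} gives $q^2B\simeq P/2$. The curvature perturbation in Newtonian gauge is $HB$, and it therefore grows at the rate $\lambda_+$.

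The origin of the instability is visible in \eqref{L}. The potential contains the mixing $-2M^2\zeta\Delta$, with $|M^2|\sim H^2$, and has no positive $\Delta^2$ term to balance it. Eliminating $y$ adds the term $-\mu^2\Gamma^2\Delta^2/(2\nu q^2)$, which is negative in the no-ghost window and destabilizes even the case $\beta=1$. Neither term enters the kinetic matrix. Nor do they affect the sound speeds: setting $\lambda=ic_sq$ in \eqref{disp} and taking $q\to\infty$ returns $c_s^2=1$ and $c_s^2=0$, as in Refs.~\cite{DFM,GKM}.

\subsection{$\Lambda$CDM expansion history}
\label{ssec-lcdm}

Let $H^2=H_0^2\Omega_\Lambda(1+\varrho)$, with $\varrho=(\Omega_m/\Omega_\Lambda)(1+z)^3$. The matter may be dust or the rolling scalar field constructed in Ref.~\cite{MH}, since both satisfy \eqref{epoch} in the past. Equation \eqref{bg} gives
\be
r=1+b\,(2+\varrho),\qquad b=\frac{\omega\Omega_\Lambda H_0^2}{2\mu^2}.
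\ee
Take any parameters in the window \eqref{window}. As $a\to0$ we have $r\propto a^{-3}$, $\lambda_0\propto a^{-3}$ and $q\propto a^{-1}$. Every comoving mode with $k\ne0$ therefore meets the hypotheses of the theorem at sufficiently early times. The logarithm of its amplification from an initial scale factor $a_i$ diverges at least as $a_i^{-3/2}$. With a radiation era the same argument gives $a_i^{-2}$. Hence no parameters in the no-ghost window give a stable $\Lambda$CDM history.

The no-ghost conditions themselves force $r$ to be large at modest redshift. Requiring $A>1$ today and $A<r^2$ in the past gives $r^2>H^2/H_0^2=\Omega_\Lambda(1+\varrho)$~\cite{MH}. For $\Omega_\Lambda=0.7$, evaluating this at $\varrho=7$ yields $b>0.15$, so that
\be
r>0.06\,(1+z)^3 .
\ee
For $m_g^2>0$, \eqref{betabound} and \eqref{regimes} then show that the small-scale rate in the matter era exceeds $0.08\,(1+z)^3H$ at leading order.

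As an illustration, take \eqref{example} with $\alpha_\sigma=4.5$. Then $r=(6+\varrho)/4$ and $A=9(1+\varrho)/8$. This model satisfies \eqref{window} at all past and future times, has $M^2>0$, and also passes the new vacuum condition \eqref{vaccond}. At $z=100$ it has $r\simeq1.1\times10^5$. A mode with $k=0.01\,h\,{\rm Mpc}^{-1}$ has $q\simeq5H$ at that time, and \eqref{lplus} gives
\be
\lambda_+\simeq2\times10^3\,H\simeq10^6H_0 .
\ee
This is the leading term of \eqref{main}; we have not evaluated the constants in the error term. Both $q$ and $\lambda_+$ are far below the nominal cutoff $(m_g^2M_{\rm Pl})^{1/3}\sim10^{20}H_0$.

\section{Conclusions}
\label{sec-con}

We have reduced the scalar perturbations of the self-accelerating branch to the exact system \eqref{c1}--\eqref{e4} and determined the behavior of the mode with zero sound speed. In vacuum it imposes the additional condition \eqref{vaccond}. In an early era of ordinary matter it grows at the rate \eqref{lplus}, which exceeds the expansion rate by at least a factor of order $\sqrt r$. This holds throughout the no-ghost window of Refs.~\cite{MH,GKM}. For $m_g^2>0$, $\Lambda_X>0$ and $0<\omega<6$, it holds for every nonzero $\alpha_\sigma$ of either sign.

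The ghost found in Ref.~\cite{MH} is tied to a change of signature of the fiducial metric, and for $\Lambda$CDM it can be avoided by a choice of parameters. The tachyon found here cannot. Matter causes it only through the background, by making $r$ large, which is why the leading growth rate does not depend on the matter sound speeds.

Our result concerns the linearized equations of the action \eqref{action} on the branch $J=0$. We have not computed the strong coupling scale on this background, and we make no statement about the nonlinear outcome or about other branches. For related theories, the result shows that a mode with zero sound speed must be followed to the next order in the wavenumber. When the light cones of the two metrics are very different, its frequency need not be of order $H$.

\appendix

\section{Quadratic action}
\label{app-action}

Let $\hat f_{\mu\nu}=e^{2\sigma}\tilde f_{\mu\nu}/X^2$, and let $1+\delta_\mu$ be the eigenvalues of $\sqrt{g^{-1}\hat f}$. The eigenvalues of $\mathcal K$ are $1-X-X\delta_\mu$. The mass term is a symmetric multilinear polynomial in the $\delta_\mu$, and its linear part is proportional to $J$. Using \eqref{J} in the other coefficients gives
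\be \label{pot}
m_g^2\left[e_2(\mathcal K)+\alpha_3e_3(\mathcal K)+\alpha_4e_4(\mathcal K)\right]
=-\Lambda_X+\mu^2\left[e_2(\delta)+\beta e_3(\delta)\right]+m_g^2X^4\alpha_4e_4(\delta).
\ee
On the background $\delta_0=r-1$ and $\delta_i=0$, so the last term is cubic in the perturbations.

By isotropy we may let the perturbations depend on $t$ and $x^1$ only, and a prime denotes $\partial_1$. The physical lapse and shift are $N=1+\Phi$ and $N^1=B'/a^2$. Let $\hat f$ have lapse $L$, shift $L^1$ and spatial metric $a^2\,{\rm diag}(s_1^2,s_2^2,s_3^2)$. Any $2\times2$ matrix $T$ satisfies $({\rm tr}\,T)^2={\rm tr}\,T^2+2\det T$. For the $(t,x^1)$ block of the square root this gives
\be
(1+\delta_0)(1+\delta_1)=\frac{Ls_1}{N},\qquad
(2+\delta_0+\delta_1)^2=\left(\frac LN+s_1\right)^2-\frac{a^2s_1^2}{N^2}(N^1-L^1)^2 .
\ee
To second order, the relative shift lowers $\delta_0+\delta_1$ by $a^2(N^1-L^1)^2/[2(r+1)]$ and raises $\delta_0\delta_1$ by the same amount. Every nonconstant term of \eqref{pot} other than $\mu^2\delta_0\delta_1$ contains $\delta_2$ or $\delta_3$, and is unaffected by the shift at this order. With $d_i=s_i-1$, the mass Lagrangian is therefore
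\be \label{Lmass}
\frac{\mathcal L_{\rm mass}}{a^3}=-\Lambda_XN+\mu^2\left\{(L-N)e_1(d)+\left[N+\beta(L-N)\right]e_2(d)
+\frac{a^2(N^1-L^1)^2}{2(r+1)}\right\}.
\ee

In the gauge \eqref{gauge}, $\hat f=a^2e^{2\zeta}\eta_{ab}d\phi^ad\phi^b-(A/H^2)d\sigma^2$. Put $\eta=c\theta+A\zeta/(rH)=y+r\zeta/H$. To the orders required,
\begin{align}
s_1&=e^\zeta(1+\pi'')-\frac{\theta'^2+A\zeta'^2/H^2}{2a^2},\qquad s_2=s_3=e^\zeta,\qquad
L^1=\dot\pi'-\frac{r\eta'}{a^2},\nonumber\\
L-r&=c^2r\zeta+c(\dot\theta-H\theta)+\frac{A\dot\zeta}{rH}=\dot\eta-\left(H+\frac{\dot c}{c}\right)y .
\end{align}
The last equality uses $\frac{d}{dt}[A/(rH)]=-c\dot c\,r/H$, which holds because $A/H^2$ is constant. We also have the identity $\theta^2+A\zeta^2/H^2=\eta^2+\nu y^2/(r-1)$. In Fourier space it follows that
\be
e_1(d)=\Delta+\zeta\Delta-\frac32\zeta^2-\frac{q^2}{2}\left(\eta^2+\frac{\nu y^2}{r-1}\right),\qquad
e_2(d)=2\zeta\Delta-3\zeta^2 .
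\ee

On flat slices the Einstein-Hilbert and quasidilaton kinetic terms are, up to a boundary term,
\be
a^3\left\{-\frac{3H^2-2H(N^1)'}{N}+\frac\omega2\left[\frac{(H+\dot\zeta-N^1\zeta')^2}{N}-\frac{N\zeta'^2}{a^2}\right]\right\}.
\ee
The linear terms of the total action vanish by the background equations. The quadratic gravitational terms are
\begin{align}
\frac{\mathcal L}{a^3}={}&\frac\omega2(v^2-q^2\zeta^2)-3H^2\Phi^2+q^2B(2H\Phi-\omega H\zeta)
+\mu^2\Delta\left[\dot\eta-\left(H+\frac{\dot c}{c}\right)y-\Phi\right]\nonumber\\
&+\mu^2\left[1+\left(\beta+\frac12\right)(r-1)\right](2\zeta\Delta-3\zeta^2)
+\frac{\mu^2q^2}{2}\left[\frac{(B-a^2\dot\pi+r\eta)^2}{r+1}-(r-1)\eta^2-\nu y^2\right].
\end{align}
Introduce an auxiliary field $W$ by the replacement
\be
\frac{(B-a^2\dot\pi+r\eta)^2}{2(r+1)}\ \to\ W(B-a^2\dot\pi+r\eta)-\frac{r+1}{2}W^2 ,
\ee
use $-k^2\dot\pi=\dot\Delta-3\dot\zeta$, and set $\chi=\eta-W$. After an integration by parts, $\Delta\dot\eta+W\dot\Delta$ becomes $-\chi\dot\Delta-3H\eta\Delta$. Moreover,
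\be
rW\eta-\frac{r+1}{2}W^2-\frac{r-1}{2}\eta^2=\chi\eta-\frac{r+1}{2}\chi^2 .
\ee
Substituting $\eta=y+r\zeta/H$ gives \eqref{L}.

There are two useful checks. First, set $\zeta=0$ in \eqref{L} and eliminate $B$, $\Phi$, $y$ and $\chi$. The kinetic term of $\Delta$ is
\be
\frac{\mu^2\dot\Delta^2}{2q^2r^2}\,
\frac{4A(r-1)q^2+(6-\omega)\mu^2(r^2-A)}{4(A-1)q^2+(6-\omega)\mu^2(r-1)} .
\ee
At every wavenumber this equals $\kappa_2\dot\Delta^2/(2k^2)$, where $\kappa_2$ is the coefficient obtained in unitary gauge in Eq.~(56) of Ref.~\cite{GKM}.

Second, \eqref{c1} and \eqref{c2} imply $2q^2B=P+3\omega H\zeta+(\mu^2\Delta+\delta\rho)/H-3j$. Differentiating this and using the evolution and background equations gives
\be
q^2(\dot B+HB+\Phi)=M^2(\Delta-3\zeta).
\ee
This is the traceless spatial Einstein equation with the known tensor mass, as the Bianchi identity requires. It tests the $\zeta\Delta$ coupling that drives the instability.

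\section{Growth with time-dependent coefficients}
\label{app-cone}

We use a standard invariant cone argument (see Ref.~\cite{Coppel} for the general theory) and give it in full to show that the constants are uniform. Let $\bY$ obey \eqref{form} with $E\ge1$. Suppose that the real matrix $\cA$ has a simple eigenvalue $s\ge s_0>0$, and that all its other eigenvalues have nonpositive real part. It need not be diagonalizable, which matters for dust.

Let $\Pi$ be the spectral projector for $s$. Every eigenvalue of $\mathcal B=\cA(1-\Pi)-s_0/2$ has real part at most $-s_0/2$. Hence
\be
G=\int_0^\infty e^{\tau\mathcal B^T}e^{\tau\mathcal B}\,d\tau
\ee
is positive definite and satisfies $\mathcal B^TG+G\mathcal B=-1$. The matrices with the stated spectrum and a given norm bound form a compact set, near which $\Pi$ and $G$ are smooth functions of $\cA$. Consequently $\Pi$, $G$ and $G^{-1}$ are $O(1)$, while $\dot\Pi$ and $\dot G$ are $O(H)$.

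Define $\bY_\perp=(1-\Pi)\bY$, $F_+=\|\Pi\bY\|$ and $F_-=(\bY_\perp^TG\bY_\perp)^{1/2}$. Then $F_++F_-\asymp\|\bY\|$, and \eqref{form} gives, for some constant $C$,
\be \label{cone}
|\dot F_+-\Theta sF_+|\le CHE\,(F_++F_-),\qquad
\dot F_-\le\frac{\Theta s_0}{2}F_-+CHE\,(F_++F_-).
\ee
Fix $0<\epsilon\le1$. On the boundary $F_-=\epsilon F_+$,
\be
\frac{d}{dt}\ln\frac{F_-}{F_+}\le-\frac{\Theta s_0}{2}+\frac{4CHE}{\epsilon},
\ee
which is negative if $HE/\Theta<\epsilon s_0/(8C)$. Under this condition, a solution that starts in the open cone $F_-<\epsilon F_+$ stays there. Inside the cone $\|\bY\|\asymp F_+$, and the first inequality in \eqref{cone} gives
\be
\left|\frac{d\ln F_+}{dt}-\Theta s\right|\le2CHE\le\frac{\Theta s}{4}.
\ee
Integrating with $\Theta s=\lambda_+$ and $HE=H+H^2/q$ proves \eqref{main}.

\end{document}
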